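\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\FC{\mathfrak{C}}
\def\FM{\mathfrak{M}}
\def\cL{\mathcal{L}}
\def\cJ{\mathcal{J}}
\def\tp{\operatorname{tp}}
\def\st{\operatorname{st}}
\def\Aut{\operatorname{Aut}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\inv{\operatorname{inv}}
\def\fs{\operatorname{fs}}

\title[Associativity of convolution in NIP theories]{Convolution of invariant Keisler measures is associative in NIP theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

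\begin{document}

\begin{abstract}
Gannon, Hoffmann and Krupi\'nski defined a convolution product on invariant Keisler measures concentrating on the type of a small model $M$, and asked whether it is associative in NIP theories. We prove that it is, with no restriction on the size of $M$ or of the language. The proof identifies these measures with the endomorphisms of the system of convex sets of Keisler measures over $M$: under NIP, every affine map that respects substitutions of variables and restriction to the empty set is automatically an integral operator. We also show that the finitely satisfiable measures correspond to the maps preserving a linear version of Hrushovski's definability patterns. As an application, the ideal groups of these semigroups are trivial, and every minimal idempotent retracts the measures over $M$ onto a rigid system which depends only on the theory.
\end{abstract}

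\maketitle

\section{Introduction}

Convolution of Keisler measures on a definable group was introduced by Chernikov and Gannon \cite{CG1,CG2}. In \cite{GHK}, Gannon, Hoffmann and Krupi\'nski constructed a version for an arbitrary theory $T$, in which the automorphism group of a monster model $\FC$ takes the place of the definable group, and showed that it encodes the earlier product. Let $\bar m$ enumerate a small model $M$, and let $\FM^{\inv}_{\bar m}(\FC,M)$ be the space of global $M$-invariant measures concentrating on $\tp(\bar m/\emptyset)$. Such a measure can be viewed as a random copy of $M$. The product $\mu*\nu$ is obtained by choosing a copy $M'$ according to $\nu$, and then transporting $\mu$ from $M$ to $M'$ (see Definition \ref{def:conv}). When $T$ is NIP, this operation is defined on the whole space and is left continuous. It was left open in \cite[Question 1.1]{GHK} whether it is associative. The cases settled there are invariant types and definable measures (in any theory), finitely satisfiable measures (under NIP), and arbitrary invariant measures when $T$ is NIP and both $T$ and $M$ are countable. The main purpose of this paper is to answer the question positively: \emph{for every NIP theory and every small model $M$, the product $*$ is associative on $\FM^{\inv}_{\bar m}(\FC,M)$.}

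In Section \ref{sec:prelim} we fix notation and collect the facts that we need about Keisler measures (Section \ref{sec:measures}), the convolution product (Section \ref{sec:conv}) and Ellis semigroups (Section \ref{sec:ellis}).

In Section \ref{sec:end} we consider the convex sets $\FM_k(M)$ of Keisler measures over $M$ in $k$ variables. An \emph{endomorphism} is a sequence of affine self-maps of these sets which commutes with substitutions of variables and does not change the restriction of a measure to the empty set. No continuity or measurability is required. Every invariant measure gives an endomorphism by integration, and we prove that under NIP there are no others (Theorem \ref{thm:rep}). This fails for the random graph (Example \ref{ex:rg}). The proof uses Keisler's smooth extensions, which are also the tool in Conant and Gannon's proof that the Morley product is associative in NIP theories \cite{CoGa}. Our new observation is that affineness alone forces the independence property needed for such an argument (Lemma \ref{lem:indep}).

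In Section \ref{sec:assoc} we show that convolution corresponds to composition of endomorphisms, and so is associative (Theorem \ref{thm:assoc}). This amounts to a Fubini theorem for certain Borel functions on the spaces $S_k(M)$. When these spaces are metrizable, it holds for all bounded Borel functions. In general it fails for the indicator function of an open set, already in dense linear orders (Example \ref{ex:dlo}).

In Section \ref{sec:patterns} we turn to finitely satisfiable measures. Hrushovski described the endomorphisms of a type space equipped with its definability patterns in terms of finitely satisfiable types \cite[Proposition 3.14]{Hr}. The introduction of \cite{GHK} proposes looking for a similar correspondence for finitely satisfiable measures, and then for invariant ones. Theorem \ref{thm:patterns} provides the former, and Theorem \ref{thm:rep} the latter.

In Section \ref{sec:structure} we describe the minimal left ideals of the resulting semigroups. The convexity argument of \cite[Section 5]{CG2} shows that the ideal groups are trivial. Combining this with the representation by endomorphisms, we attach to $T$ a rigid system of convex sets which does not depend on $M$, and which reduces to the measures over the empty set precisely when $T$ is amenable. These results are listed in Theorem \ref{thm:structure}.

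\section{Preliminaries}\label{sec:prelim}

\subsection{Model theoretic setting}
Let $T$ be a complete $\cL$-theory and $\FC$ a monster model of $T$. To simplify notation, we work in a single sort. We fix a small model $M\prec\FC$, an enumeration $\bar m$ of $M$, and a matching tuple of variables $\bar x$. The letters $y,z$ stand for non-empty finite tuples of variables. An $\cL$-formula has no parameters, and only finitely many of the variables $\bar x$ occur in it. Thus every formula over $M$ has the form $\varphi(\bar m;y)$ for some $\cL$-formula $\varphi(\bar x;y)$. We write $[k]$ for $\{1,\dots,k\}$, $S_k(A)$ for the space of $k$-types over $A$, and $S_{\bar m}(\FC)$ for the space of global types in $\bar x$ extending $\tp(\bar m/\emptyset)$. The NIP assumption is stated whenever it is used.

\subsection{Keisler measures}\label{sec:measures}
A \emph{Keisler measure} over $A$ is a finitely additive probability measure on the $A$-definable sets in a given tuple of variables. We identify it with the unique \emph{regular} Borel probability measure extending it on the corresponding space of types, and integrals over type spaces always refer to this extension. The push-forward of a regular measure along a continuous map of compact Hausdorff spaces is regular.

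The set $\FM_k(A)$ of Keisler measures over $A$ in the variables $y_1,\dots,y_k$ is convex, and compact under pointwise convergence on formulas. We write $\delta_q$ for the Dirac measure at a type $q$, and $\lambda|_B$ for the restriction of $\lambda$ to a subset $B\subseteq A$. Every measure over $B$ extends to a measure over $A$.

Let $\FM_{\bar m}(\FC)$ be the set of global measures in $\bar x$ giving value $1$ to every formula in $\tp(\bar m/\emptyset)$. A measure $\mu\in\FM_{\bar m}(\FC)$ is \emph{$M$-invariant} if $\mu(\varphi(\bar x;b))$ depends only on $\varphi$ and $\tp(b/M)$. It is \emph{finitely satisfiable in $M$} if every formula of positive measure has a solution in $M$. We denote the corresponding compact convex sets by $\FM^{\inv}_{\bar m}(\FC,M)$ and $\FM^{\fs}_{\bar m}(\FC,M)$; the second is contained in the first. For an $M$-invariant $\mu$ and an $\cL$-formula $\varphi(\bar x;y)$ with $|y|=k$, define
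\[
F^{\varphi}_{\mu}:S_k(M)\to[0,1],\qquad F^{\varphi}_{\mu}(\tp(b/M)):=\mu(\varphi(\bar x;b)).
\]

\begin{fact}[$T$ is NIP; \cite{HP}, see also {\cite[Chapter 7]{Si}}]\label{fact:borel}
If $\mu$ is $M$-invariant, then each function $F^{\varphi}_{\mu}$ is Borel.
\end{fact}

A global measure is \emph{smooth} if it is the only global extension of its restriction to some small model. Part (1) of the next fact is due to Keisler \cite{Ke}, and part (2) is \cite[Lemma 2.3]{HPS}. Both can be found in \cite[Chapter 7]{Si}.

\begin{fact}[$T$ is NIP]\label{fact:smooth}
\begin{enumerate}
\item Every $\lambda\in\FM_k(M)$ has a smooth extension $\hat\lambda\in\FM_k(\FC)$.
\item Let $\hat\lambda\in\FM_k(\FC)$ be smooth, $\varphi(\bar x;y)$ an $\cL$-formula and $\varepsilon>0$. Then there are a finite tuple $d$ in $\FC$ and $\cL$-formulas $\psi_i(\bar x;z)$, $\theta^-_i(y;z)$, $\theta^+_i(y;z)$ for $i\in[n]$, such that:
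\begin{enumerate}[$(a)$]
\item the formulas $\psi_i(\bar x;d)$ partition $\FC^{\bar x}$;
\item if $\models\psi_i(\bar a;d)$, then $\theta^-_i(\FC;d)\subseteq\varphi(\bar a;\FC)\subseteq\theta^+_i(\FC;d)$;
\item $\hat\lambda(\theta^+_i(y;d))-\hat\lambda(\theta^-_i(y;d))<\varepsilon$ for every $i\in[n]$.
\end{enumerate}
\end{enumerate}
\end{fact}

A \emph{definable step function} on $\FC^{\bar x}$ is a real linear combination of indicator functions of formulas over $\FC$. If $g$ is a uniform limit of such functions and $\mu$ is a global measure in $\bar x$, then $\int g\,d\mu$ denotes the limit of their integrals.

\subsection{The convolution product}\label{sec:conv}
For $b\in\FC^k$ define a continuous map $h_b:S_{\bar m}(\FC)\to S_k(M)$ by
\[
h_b(p):=\{\varphi(\bar m;y):\varphi(\bar x;b)\in p\}.
\]
If $p=\tp(\sigma(\bar m)/\FC)$ for an automorphism $\sigma$ of a larger monster model, then $h_b(p)=\tp(\sigma^{-1}(b)/M)$. For $\eta\in\FM_{\bar m}(\FC)$, let $\eta_b\in\FM_k(M)$ be the push-forward of $\eta$ along $h_b$. In other words,
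\begin{equation}\label{eq:etab}
\eta_b(\varphi(\bar m;y))=\eta(\varphi(\bar x;b)).
\end{equation}

\begin{definition}[$T$ is NIP; {\cite[Section 4]{GHK}}]\label{def:conv}
The \emph{convolution} of $\mu\in\FM^{\inv}_{\bar m}(\FC,M)$ and $\eta\in\FM_{\bar m}(\FC)$ is given by
\[
(\mu*\eta)(\varphi(\bar x;b)):=\int_{S_{\bar m}(\FC)}F^{\varphi}_{\mu}\circ h_b\,d\eta=\int_{S_k(M)}F^{\varphi}_{\mu}\,d\eta_b,
\]
for every $\cL$-formula $\varphi(\bar x;y)$ and $b\in\FC^k$.
\end{definition}

It is known that this defines a measure, which is $M$-invariant if $\eta$ is. Both statements will also follow from our arguments.

\subsection{Some facts about compact semigroups}\label{sec:ellis}
A semigroup $E$ with a topology is \emph{left continuous} if the map $a\mapsto ab$ is continuous for each $b\in E$. A \emph{left ideal} is a non-empty set $I\subseteq E$ with $EI\subseteq I$.

\begin{fact}[see {\cite[Chapters 1 and 2]{HS}}]\label{fact:ellis}
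A non-empty compact Hausdorff left continuous semigroup $E$ has a minimal left ideal. Every minimal left ideal $I$ has the following properties.
\begin{enumerate}
\item $I$ is closed, and $Ea=Ia=I$ for all $a\in I$.
\item If $u\in I$ is idempotent, then $au=a$ for all $a\in I$, and $uI=uEu$ is a group with identity $u$, called an \emph{ideal group}.
\item $I$ is the union of these groups.
\end{enumerate}
\end{fact}

\section{Invariant measures as endomorphisms}\label{sec:end}

In this section we associate to $M$ a monoid which is defined without any reference to integration, and then identify it with $\FM^{\inv}_{\bar m}(\FC,M)$.

\subsection{Systems of measures}
A function $f:[j]\to[k]$ induces a continuous affine map $f^{\#}:\FM_k(A)\to\FM_j(A)$, where
\[
(f^{\#}\lambda)(\theta(y_1,\dots,y_j)):=\lambda(\theta(y_{f(1)},\dots,y_{f(j)})).
\]
Taking marginals is a special case. For $b\in\FC^k$ we put $b\circ f:=(b_{f(1)},\dots,b_{f(j)})$.

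\begin{definition}\label{def:system}
A \emph{system} over a small set $A$ is a sequence $J=(J_k)_{k\geq1}$ of non-empty convex sets $J_k\subseteq\FM_k(A)$ which is closed under all the maps $f^{\#}$. We write $\FM(A)$ for the full system $(\FM_k(A))_{k\geq 1}$.

Let $J$ and $J'$ be systems, possibly over different sets. A \emph{morphism} $\Phi:J\to J'$ is a sequence of affine maps $J_k\to J'_k$, all denoted by $\Phi$, such that for every $\lambda\in J_k$:
\begin{enumerate}[(M1)]
\item $\Phi(f^{\#}\lambda)=f^{\#}\Phi(\lambda)$ for all $f:[j]\to[k]$;
\item $\Phi(\lambda)|_{\emptyset}=\lambda|_{\emptyset}$.
\end{enumerate}
We give the set $\Hom(J,J')$ of morphisms the topology of pointwise convergence, and let $\End(M):=\Hom(\FM(M),\FM(M))$.
\end{definition}

\begin{remark}\label{rem:end}
Affineness, (M1) and (M2) are preserved by pointwise limits, convex combinations and composition. Hence $\End(M)$ is a compact convex subset of a power of $\mathbb R$, and a left continuous monoid. Composition is affine in each argument.
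\end{remark}

Call a family of measures $\lambda_b\in\FM_{|b|}(M)$, indexed by the non-empty finite tuples $b$ from $\FC$, \emph{coherent} if $f^{\#}\lambda_b=\lambda_{b\circ f}$ and $\lambda_b|_{\emptyset}=\delta_{\tp(b/\emptyset)}$ for all $b$ and $f$.

\begin{lemma}\label{lem:coherent}
The map $\eta\mapsto(\eta_b)_b$ is a bijection from $\FM_{\bar m}(\FC)$ onto the set of coherent families. The measure $\eta$ is $M$-invariant if and only if $\eta_b$ depends only on $\tp(b/M)$.
\end{lemma}

\begin{proof}
Coherence of $(\eta_b)_b$, injectivity, and the last sentence are immediate from \eqref{eq:etab}. Given a coherent family $(\lambda_b)_b$, put $\eta(\varphi(\bar x;b)):=\lambda_b(\varphi(\bar m;y))$. By the first coherence condition, the values assigned to two formulas $\varphi(\bar x;b)$ and $\varphi'(\bar x;b')$ can both be computed using the single measure $\lambda_{bb'}$. If these formulas are equivalent, then
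\[
\forall\bar x\,(\varphi(\bar x;y)\leftrightarrow\varphi'(\bar x;y'))
\]
belongs to $\tp(bb'/\emptyset)$, and so has $\lambda_{bb'}$-measure $1$ by the second condition. Substituting $\bar m$ for $\bar x$, we see that the two values agree. Thus $\eta$ is well defined, and passing to a common tuple of parameters also shows that it is finitely additive. Finally, if $\alpha(\bar x)\in\tp(\bar m/\emptyset)$, then $\alpha(\bar m)$ is a true sentence, so $\eta(\alpha(\bar x))=1$.
\end{proof}

By (M1) and (M2), an endomorphism takes coherent families to coherent families. This justifies the following definition.

\begin{definition}\label{def:action}
For $\Phi\in\End(M)$ and $\eta\in\FM_{\bar m}(\FC)$, let $\Phi\cdot\eta\in\FM_{\bar m}(\FC)$ be the measure with $(\Phi\cdot\eta)_b=\Phi(\eta_b)$ for all $b$. We put $\mu_{\Phi}:=\Phi\cdot\delta_{\tp(\bar m/\FC)}$, so that
\begin{equation}\label{eq:muphi}
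\mu_{\Phi}(\varphi(\bar x;b))=\Phi(\delta_{\tp(b/M)})(\varphi(\bar m;y)).
\end{equation}
\end{definition}

Clearly $(\Phi\circ\Psi)\cdot\eta=\Phi\cdot(\Psi\cdot\eta)$. The measure $\mu_{\Phi}$ is $M$-invariant, and it records exactly the values of $\Phi$ on types. In the other direction we have the following.

\begin{lemma}[$T$ is NIP]\label{lem:phimu}
Let $\mu\in\FM^{\inv}_{\bar m}(\FC,M)$. Then
\[
\Phi_{\mu}(\lambda)(\varphi(\bar m;y)):=\int_{S_k(M)}F^{\varphi}_{\mu}\,d\lambda\qquad(\lambda\in\FM_k(M))
\]
defines an element $\Phi_{\mu}$ of $\End(M)$, and $\mu_{\Phi_{\mu}}=\mu$.
\end{lemma}

\begin{proof}
The integral exists by Fact \ref{fact:borel}. If $\varphi(\bar m;y)$ and $\varphi'(\bar m;y)$ are equivalent, then $\forall y(\varphi(\bar x;y)\leftrightarrow\varphi'(\bar x;y))$ lies in $\tp(\bar m/\emptyset)$ and has $\mu$-measure $1$, whence $F^{\varphi}_{\mu}=F^{\varphi'}_{\mu}$. So $\Phi_{\mu}(\lambda)$ is well defined. It is a Keisler measure by linearity of the integral, and it is affine in $\lambda$.

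For (M1), fix $f:[j]\to[k]$ and let $r:S_k(M)\to S_j(M)$ be the continuous map $\tp(b/M)\mapsto\tp(b\circ f/M)$. Then $f^{\#}\lambda$ is the push-forward of $\lambda$ along $r$, so
\[
\Phi_{\mu}(f^{\#}\lambda)(\varphi(\bar m;y_1,\dots,y_j))=\int F^{\varphi}_{\mu}\circ r\,d\lambda=\Phi_{\mu}(\lambda)(\varphi(\bar m;y_{f(1)},\dots,y_{f(j)})).
\]
If $\bar x$ does not occur in $\varphi$, then $F^{\varphi}_{\mu}$ is the indicator function of $\varphi(y)$, which gives (M2). The last assertion follows from \eqref{eq:muphi} by taking $\lambda$ to be a Dirac measure.
\end{proof}

\subsection{Endomorphisms are determined by types}
Given $\rho\in\FM_k(\FC)$ and $d\in\FC^l$, define $\rho^d\in\FM_{k+l}(M)$ by
\[
\rho^d(\chi(y,z)):=\rho(\chi(y,d))\qquad\text{for $\chi(y,z)$ over $M$.}
\]
The map $\rho\mapsto\rho^d$ is affine. The marginal of $\rho^d$ on $y$ is $\rho|_M$, and its marginal on $z$ is $\delta_{\tp(d/M)}$. After applying an endomorphism, the marginal on $z$ need no longer be a type. The next lemma says that it is nevertheless independent of all parameter-free relations between $y$ and $z$.

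\begin{lemma}\label{lem:indep}
Let $\Phi\in\End(M)$, $\rho\in\FM_k(\FC)$ and $d\in\FC^l$. For all $\cL$-formulas $\theta(y;z)$ and $\psi(\bar x;z)$,
\[
\Phi(\rho^d)\big(\theta(y;z)\wedge\psi(\bar m;z)\big)=\rho(\theta(y;d))\cdot\mu_{\Phi}(\psi(\bar x;d)).
\]
\end{lemma}

\begin{proof}
Let $t:=\rho(\theta(y;d))$. By (M2) we have $\Phi(\rho^d)(\theta(y;z))=t$. By (M1) the marginal of $\Phi(\rho^d)$ on $z$ is $\Phi(\delta_{\tp(d/M)})$, so \eqref{eq:muphi} gives
\[
\Phi(\rho^d)(\psi(\bar m;z))=\mu_{\Phi}(\psi(\bar x;d)).
\]
This proves the lemma when $t\in\{0,1\}$. If $0<t<1$, write $\rho=t\rho_1+(1-t)\rho_0$, where $\rho_1$ and $\rho_0$ are obtained by conditioning $\rho$ on $\theta(y;d)$ and on its negation, respectively. Since $\Phi$ is affine,
\[
\Phi(\rho^d)=t\,\Phi(\rho_1^d)+(1-t)\,\Phi(\rho_0^d).
\]
Applying the cases already proved to $\rho_1$ and $\rho_0$, the measure of the formula $\theta(y;z)\wedge\psi(\bar m;z)$ is $t\cdot\mu_{\Phi}(\psi(\bar x;d))+(1-t)\cdot0$.
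\end{proof}

\begin{proposition}[$T$ is NIP]\label{prop:formula}
Let $\Phi\in\End(M)$ and $\lambda\in\FM_k(M)$, and let $\hat\lambda$ be a smooth global extension of $\lambda$. For an $\cL$-formula $\varphi(\bar x;y)$, define $g:\FC^{\bar x}\to[0,1]$ by $g(\bar a):=\hat\lambda(\varphi(\bar a;y))$. Then $g$ is a uniform limit of definable step functions, and
\[
\Phi(\lambda)(\varphi(\bar m;y))=\int g\,d\mu_{\Phi}.
\]
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$ and choose $d,\psi_i,\theta_i^{\pm}$ as in Fact \ref{fact:smooth}(2). Put $t_i^{\pm}:=\hat\lambda(\theta_i^{\pm}(y;d))$ and
\[
s^{\pm}:=\sum_{i=1}^n t_i^{\pm}\cdot\mu_{\Phi}(\psi_i(\bar x;d)).
\]
By $(a)$ and $(c)$ we have $s^+-s^-<\varepsilon$. By $(b)$ we have $t_i^-\leq g\leq t_i^+$ on the set defined by $\psi_i(\bar x;d)$. As $\varepsilon$ is arbitrary, $g$ is a uniform limit of definable step functions. Moreover,
\begin{equation}\label{eq:first}
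s^-\leq\int g\,d\mu_{\Phi}\leq s^+.
\end{equation}

Conditions $(a)$ and $(b)$ are expressed by a single $\cL$-formula $\Delta(z)$ satisfied by $d$. Let $\omega:=\Phi(\hat\lambda^d)$. By (M2) we have $\omega(\Delta(z))=1$. Now $\Delta(z)$ implies that exactly one of the formulas $\psi_i(\bar m;z)$ holds, and that for this $i$ we have $\theta_i^-(y;z)\to\varphi(\bar m;y)$ and $\varphi(\bar m;y)\to\theta_i^+(y;z)$. Therefore
\[
\sum_{i=1}^n\omega\big(\theta_i^-(y;z)\wedge\psi_i(\bar m;z)\big)\leq\omega(\varphi(\bar m;y))\leq\sum_{i=1}^n\omega\big(\theta_i^+(y;z)\wedge\psi_i(\bar m;z)\big).
\]
By Lemma \ref{lem:indep}, the two sums equal $s^-$ and $s^+$. By (M1), the marginal of $\omega$ on $y$ is $\Phi(\hat\lambda|_M)=\Phi(\lambda)$. Hence
\begin{equation}\label{eq:second}
s^-\leq\Phi(\lambda)(\varphi(\bar m;y))\leq s^+.
\end{equation}
By \eqref{eq:first} and \eqref{eq:second}, the two sides of the desired equality differ by less than $\varepsilon$.
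\end{proof}

\begin{theorem}\label{thm:rep}
Assume that $T$ is NIP. Then $\Phi\mapsto\mu_{\Phi}$ is an affine homeomorphism from $\End(M)$ onto $\FM^{\inv}_{\bar m}(\FC,M)$, with inverse $\mu\mapsto\Phi_{\mu}$.
\end{theorem}

\begin{proof}
By \eqref{eq:muphi} the map is affine and continuous. By Lemma \ref{lem:phimu} it is surjective and sends $\Phi_{\mu}$ to $\mu$. Every $\lambda\in\FM_k(M)$ has a smooth extension (Fact \ref{fact:smooth}(1)), and the function $g$ in Proposition \ref{prop:formula} does not depend on $\Phi$. Hence $\Phi(\lambda)$ is determined by $\mu_{\Phi}$, and the map is injective. Since $\End(M)$ is compact and the target is Hausdorff, it is a homeomorphism.
\end{proof}

Without NIP, an endomorphism need not be determined by its values on types.

\begin{example}\label{ex:rg}
Let $M$ be the countable random graph. For $q\in S_k(M)$, call a set $D\subseteq[k]$ \emph{admissible} if $i\in D\Leftrightarrow j\in D$ whenever $(y_i=y_j)\in q$. In this case let $q^D\in S_k(M)$ be the type with the same restriction to $\emptyset$ as $q$ which says that no $y_i$ lies in $M$, and that $y_i$ is adjacent to all elements of $M$ if $i\in D$ and to none otherwise.

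For $\lambda\in\FM_k(M)$, let $D_{\lambda}(q)$ be the set of those $i$ for which the restriction of $q$ to $y_i$ is not an atom of the $i$th marginal of $\lambda$. A marginal has only countably many atoms, and this has three consequences. First, $D_{\lambda}$ is a Borel function. Second, $D_{\lambda}(q)$ is admissible for $\lambda$-almost every $q$, because a type which is an atom of the $i$th marginal and not of the $j$th is taken by $y_j$ with probability $0$. Third, if $\lambda=t\lambda_1+(1-t)\lambda_2$ with $0<t<1$, then $D_{\lambda}=D_{\lambda_e}$ holds $\lambda_e$-almost everywhere, for $e=1,2$.

Let $\Phi(\lambda)$ and $\Psi(\lambda)$ be the push-forwards of $\lambda$ along $q\mapsto q^{\emptyset}$ and $q\mapsto q^{D_{\lambda}(q)}$, respectively. Both maps are affine and satisfy (M1) and (M2), and they agree on Dirac measures. They differ at every atomless measure on $S_1(M)$, and such measures exist because $S_1(M)$ contains a Cantor set.
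\end{example}

\section{Associativity of convolution}\label{sec:assoc}

We can now answer \cite[Question 1.1]{GHK}. The third measure does not even have to be invariant.

\begin{theorem}\label{thm:assoc}
Assume that $T$ is NIP, and let $M$ be any small model. Let $\mu,\nu\in\FM^{\inv}_{\bar m}(\FC,M)$ and $\eta\in\FM_{\bar m}(\FC)$. Then:
\begin{enumerate}
\item $\mu*\nu\in\FM^{\inv}_{\bar m}(\FC,M)$ and $\Phi_{\mu*\nu}=\Phi_{\mu}\circ\Phi_{\nu}$;
\item $(\mu*\nu)*\eta=\mu*(\nu*\eta)$.
\end{enumerate}
Consequently $(\FM^{\inv}_{\bar m}(\FC,M),*)$ is a compact left continuous monoid, and it is isomorphic to $\End(M)$ by an affine homeomorphism.
\end{theorem}

\begin{proof}
Definition \ref{def:conv} says that $(\mu*\eta)(\varphi(\bar x;b))=\Phi_{\mu}(\eta_b)(\varphi(\bar m;y))$. That is,
\begin{equation}\label{eq:action}
\mu*\eta=\Phi_{\mu}\cdot\eta.
\end{equation}

(1) By Lemma \ref{lem:phimu} we have $\nu=\Phi_{\nu}\cdot\delta_{\tp(\bar m/\FC)}$. So \eqref{eq:action} gives
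\[
\mu*\nu=\Phi_{\mu}\cdot\big(\Phi_{\nu}\cdot\delta_{\tp(\bar m/\FC)}\big)=\mu_{\Phi_{\mu}\circ\Phi_{\nu}}.
\]
In particular $\mu*\nu$ is $M$-invariant. Applying Theorem \ref{thm:rep} to the endomorphism $\Phi_{\mu}\circ\Phi_{\nu}$, we get $\Phi_{\mu*\nu}=\Phi_{\mu}\circ\Phi_{\nu}$.

(2) By (1) and \eqref{eq:action},
\[
(\mu*\nu)*\eta=(\Phi_{\mu}\circ\Phi_{\nu})\cdot\eta=\Phi_{\mu}\cdot(\Phi_{\nu}\cdot\eta)=\mu*(\nu*\eta).
\]
The last sentence follows from (1), Theorem \ref{thm:rep} and Remark \ref{rem:end}.
\end{proof}

For $\nu\in\FM^{\inv}_{\bar m}(\FC,M)$ and $q\in S_k(M)$, write $\nu_q$ for the measure $\nu_b$, where $b$ is any realization of $q$. Then $F^{\varphi}_{\mu*\nu}(q)=\int F^{\varphi}_{\mu}\,d\nu_q$, and part (1) of the theorem takes the following form.

\begin{corollary}[$T$ is NIP]\label{cor:fubini}
Let $\mu,\nu\in\FM^{\inv}_{\bar m}(\FC,M)$, $\lambda\in\FM_k(M)$ and $F=F^{\varphi}_{\mu}$. Then
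\begin{equation}\label{eq:fubini}
\int_{S_k(M)}\left(\int_{S_k(M)}F\,d\nu_q\right)d\lambda(q)=\int_{S_k(M)}F\,d\Phi_{\nu}(\lambda).
\end{equation}
\end{corollary}

When $F$ is the indicator function of a clopen set, \eqref{eq:fubini} is just the definition of $\Phi_{\nu}$. If $\cL$ and $M$ are countable, the clopen sets generate the Borel $\sigma$-algebra, and the monotone class theorem extends \eqref{eq:fubini} to all bounded Borel functions. The next example shows that no such argument is available in general.

\begin{example}\label{ex:dlo}
Let $T$ be the theory of dense linear orders without endpoints, and let $M:=[0,1]\times\mathbb Q$ with the lexicographic order. For $c\in\FC$ put
\[
\st(c):=\sup\{t\in[0,1]:(t,0)\leq c\},
\]
where $\sup\emptyset=0$. This function is non-decreasing and induces a continuous surjection $\st:S_1(M)\to[0,1]$. Choose $\lambda\in\FM_1(M)$ whose push-forward along $\st$ is Lebesgue measure.

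By quantifier elimination there is a type $p\in S_{\bar m}(\FC)$ which says, for every $c\in\FC$, that $x_{(t,r)}<c$ if $(t,r)\leq(\st(c),0)$, and that $x_{(t,r)}>c$ otherwise. This type is $M$-invariant. Put $\nu:=\delta_p$. Let $U_t\subseteq S_1(M)$ be the clopen set defined by $(t,0)<y<(t,1)$, and let $U:=\bigcup_{t\in[0,1]}U_t$.

The measure $\nu_q$ gives $U_t$ the value $1$ if $\st(q)=t$, and the value $0$ otherwise. Thus $\nu_q(U)=1$ for every $q$, while $\Phi_{\nu}(\lambda)(U_t)=0$ for every $t$. A compact subset of $U$ is covered by finitely many of the sets $U_t$, so $\Phi_{\nu}(\lambda)(U)=0$ by regularity. Hence for $F=\mathbf 1_U$ the left side of \eqref{eq:fubini} is $1$ and the right side is $0$.
\end{example}

\section{Definability patterns for measures}\label{sec:patterns}

In \cite{Hr}, a type space over $M$ is equipped with relations of the following kind: there is no $a$ in $M$ such that $\varphi_i(a;y)\in q_i$ for all $i\in[n]$. In terms of Dirac measures, this says that $\sum_{i=1}^n\delta_{q_i}(\varphi_i(a;y))\leq n-1$ for all $a$ in $M$. For measures it is natural to allow all linear inequalities.

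\begin{definition}
Let $v$ be a finite tuple of variables, let $\varphi_i(v;y^i)$ for $i\in[n]$ be $\cL$-formulas, and let $r_1,\dots,r_n,s\in\mathbb R$. The associated \emph{linear pattern} is the relation which holds of measures $\lambda_i\in\FM_{|y^i|}(M)$ if
\begin{equation}\label{eq:pattern}
\sum_{i=1}^n r_i\,\lambda_i(\varphi_i(a;y^i))\leq s\qquad\text{for all }a\in M^{|v|}.
\end{equation}
A sequence of functions $\Phi:\FM_k(M)\to\FM_k(M)$, $k\geq1$, \emph{preserves linear patterns} if every linear pattern which holds of $(\lambda_1,\dots,\lambda_n)$ also holds of $(\Phi(\lambda_1),\dots,\Phi(\lambda_n))$.
\end{definition}

No other assumption is made on these functions.

\begin{theorem}\label{thm:patterns}
Assume that $T$ is NIP. Then $\Phi$ preserves linear patterns if and only if $\Phi=\Phi_{\mu}$ for some $\mu\in\FM^{\fs}_{\bar m}(\FC,M)$. Hence $\mu\mapsto\Phi_{\mu}$ is an isomorphism of topological monoids from $(\FM^{\fs}_{\bar m}(\FC,M),*)$ onto the monoid of maps preserving linear patterns, with the topology of pointwise convergence.
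\end{theorem}

\begin{proof}
Suppose that $\Phi$ preserves linear patterns. Then it also preserves the relations obtained from \eqref{eq:pattern} by replacing the inequality with an equality. If $\lambda=t\lambda_1+(1-t)\lambda_2$, then for each $\varphi$ we have
\[
\lambda(\varphi(a;y))-t\,\lambda_1(\varphi(a;y))-(1-t)\,\lambda_2(\varphi(a;y))=0\qquad\text{for all $a$ in $M$.}
\]
The same equalities hold after applying $\Phi$, so $\Phi$ is affine. Similarly, (M1) follows from the equalities
\[
(f^{\#}\lambda)(\varphi(a;y_1,\dots,y_j))-\lambda(\varphi(a;y_{f(1)},\dots,y_{f(j)}))=0,
\]
and (M2) follows from the equalities $\lambda(\varphi(y))=s$, in which $v$ does not occur. By Theorem \ref{thm:rep}, $\Phi=\Phi_{\mu}$ for $\mu:=\mu_{\Phi}$. If a formula $\varphi(\bar x;b)$ has no solution in $M$, then $\delta_{\tp(b/M)}(\varphi(\bar a;y))\leq0$ for all $\bar a$ in $M$. Applying $\Phi$ and taking $\bar a=\bar m$, we get $\mu(\varphi(\bar x;b))=0$ from \eqref{eq:muphi}. So $\mu$ is finitely satisfiable in $M$.

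Conversely, let $\mu\in\FM^{\fs}_{\bar m}(\FC,M)$ and suppose that \eqref{eq:pattern} holds. Fix $a\in M^{|v|}$ and write $a=(m_{j_1},\dots,m_{j_l})$. Choose smooth global extensions $\hat\lambda_i$ of $\lambda_i$, and define a function on $\FC^{\bar x}$ by
\[
g(\bar c):=\sum_{i=1}^n r_i\,\hat\lambda_i(\varphi_i(c_{j_1},\dots,c_{j_l};y^i)).
\]
By \eqref{eq:pattern} we have $g\leq s$ on $M^{\bar x}$. By Proposition \ref{prop:formula}, $g$ is a uniform limit of definable step functions and
\[
\sum_{i=1}^n r_i\,\Phi_{\mu}(\lambda_i)(\varphi_i(a;y^i))=\int g\,d\mu.
\]
Let $g'$ be a definable step function within $\varepsilon$ of $g$. Each level set of $g'$ of positive $\mu$-measure meets $M^{\bar x}$, so on this set $g'\leq s+\varepsilon$. Hence $\int g\,d\mu\leq s+2\varepsilon$ for every $\varepsilon>0$, and the pattern is preserved.

The maps preserving linear patterns are closed under composition and include the identity, so the last sentence follows from Theorem \ref{thm:assoc}.
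\end{proof}

\section{Minimal left ideals and the affine core}\label{sec:structure}

Throughout this section $T$ is NIP and $\dagger\in\{\inv,\fs\}$. By Theorems \ref{thm:assoc} and \ref{thm:patterns}, Fact \ref{fact:ellis} applies to $\FM^{\dagger}_{\bar m}(\FC,M)$. For an invariant measure $\mu$, let $J_{\mu}$ be the image of $\Phi_{\mu}$, which is a system over $M$. Isomorphisms of systems are understood in the sense of Definition \ref{def:system}, so they are not required to be continuous. We will prove the following.

\begin{theorem}\label{thm:structure}
Let $I$ be a minimal left ideal of $\FM^{\dagger}_{\bar m}(\FC,M)$.
\begin{enumerate}
\item $I$ is closed and convex, and $\mu*\nu=\mu$ for all $\mu,\nu\in I$. In particular, the ideal groups are trivial (Proposition \ref{prop:trivial}).
\end{enumerate}
Assume moreover that $\dagger=\inv$.
\begin{enumerate}
\setcounter{enumi}{1}
\item For $\mu\in I$, the only endomorphism of $J_{\mu}$ is the identity. Up to a unique isomorphism, $J_{\mu}$ does not depend on $\mu$, $I$ or $M$. We denote it by $\cJ(T)$ (Proposition \ref{prop:core}).
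\item $I$ is affinely homeomorphic to $\Hom(\cJ(T),\FM(M))$ (Corollary \ref{cor:hom}).
\item $\FM_{\bar m}(\FC)$ contains an $\Aut(\FC)$-invariant measure if and only if $\cJ(T)\cong\FM(\emptyset)$. In this case $I$ is the set of all such measures (Proposition \ref{prop:amen}).
\end{enumerate}
\end{theorem}

\subsection{General structure}
For definable groups, the first statement is due to Chernikov and Gannon \cite[Section 5]{CG2}. Their extreme point argument applies here once associativity is known, and we include a version of it.

\begin{proposition}\label{prop:trivial}
Let $I$ be a minimal left ideal of $E:=\FM^{\dagger}_{\bar m}(\FC,M)$. Then $I$ is closed and convex, and $\mu*\nu=\mu$ for all $\mu,\nu\in I$. Moreover, $\mu*E*\mu=\{\mu\}$ for every $\mu\in I$.
\end{proposition}

\begin{proof}
The product is affine in each argument, by Theorem \ref{thm:assoc} and Remark \ref{rem:end}. By Fact \ref{fact:ellis}(1), $I$ is closed and equals $E*\mu$ for any $\mu\in I$, so it is convex. By the Krein--Milman theorem it has an extreme point $\xi$.

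Let $u\in I$ be idempotent and let $\nu_1,\nu_2\in u*I$. Since $\frac12(\nu_1+\nu_2)\in I$, Fact \ref{fact:ellis}(1) gives some $\rho\in I$ with
\[
\xi=\rho*\tfrac12(\nu_1+\nu_2)=\tfrac12(\rho*\nu_1)+\tfrac12(\rho*\nu_2).
\]
Both products on the right lie in $I$, so $\rho*\nu_1=\rho*\nu_2$. Then $(u*\rho)*\nu_1=(u*\rho)*\nu_2$ in the group $u*I$, and hence $\nu_1=\nu_2$. Thus $u*E*u=u*I=\{u\}$. By Fact \ref{fact:ellis}(3) every element of $I$ is idempotent, and the remaining claims follow from Fact \ref{fact:ellis}(2).
\end{proof}

\subsection{The affine core}
We next compare different models. The method of passing to a minimal retract is familiar from Hamana's injective envelopes \cite{Ha} and from Hrushovski's core \cite{Hr}. Hrushovski's core can have a large automorphism group, whereas ours is rigid by Proposition \ref{prop:trivial}.

\begin{lemma}\label{lem:exists}
For any small models $M$ and $N$ there is a morphism $\FM(M)\to\FM(N)$.
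\end{lemma}

\begin{proof}
Let $\bar n$ enumerate $N$, and let $\bar w$ be a matching tuple of variables. As $T$ is complete, each formula $\alpha(\bar w)\in\tp(\bar n/\emptyset)$ has a solution in $M$. So there is an ultrafilter $\mathcal U$ on $M^{\bar w}$ containing all the sets $\alpha(M)$. Put
\[
\Phi(\lambda)(\varphi(\bar n;y)):=\lim_{\bar a\to\mathcal U}\lambda(\varphi(\bar a;y)).
\]
If $\varphi(\bar n;y)$ and $\varphi'(\bar n;y)$ are equivalent, then so are $\varphi(\bar a;y)$ and $\varphi'(\bar a;y)$ for $\mathcal U$-almost all $\bar a$. Hence $\Phi(\lambda)$ is a well defined measure over $N$. Affineness, (M1) and (M2) pass to the limit.
\end{proof}

\begin{proposition}\label{prop:core}
Let $\mu$ belong to a minimal left ideal of $\FM^{\inv}_{\bar m}(\FC,M)$. Let $N$ be a small model enumerated by $\bar n$, and let $\nu$ belong to a minimal left ideal of $\FM^{\inv}_{\bar n}(\FC,N)$.
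\begin{enumerate}
\item The only morphism $J_{\mu}\to J_{\mu}$ is the identity.
\item There is exactly one morphism $J_{\mu}\to J_{\nu}$, and it is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $\mu$ is idempotent, $\Phi_{\mu}$ is the identity on $J_{\mu}$. Let $\Psi:J_{\mu}\to J_{\mu}$ be a morphism. Then $\Psi\circ\Phi_{\mu}\in\End(M)$, and
\[
\Psi\circ\Phi_{\mu}=\Phi_{\mu}\circ(\Psi\circ\Phi_{\mu})\circ\Phi_{\mu}=\Phi_{\mu},
\]
where the second equality holds by Theorem \ref{thm:assoc} and Proposition \ref{prop:trivial}. So $\Psi$ is the identity.

(2) By Lemma \ref{lem:exists} there are morphisms $\FM(M)\to\FM(N)$ and $\FM(N)\to\FM(M)$. Composing them with $\Phi_{\nu}$ and $\Phi_{\mu}$, respectively, and restricting, we obtain morphisms $J_{\mu}\to J_{\nu}$ and $J_{\nu}\to J_{\mu}$. By (1), any two morphisms in opposite directions are inverse to each other. This gives both assertions.
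\end{proof}

\begin{definition}
The \emph{affine core} $\cJ(T)$ of $T$ is the system $J_{\mu}$, for any $M$ and $\mu$ as in Proposition \ref{prop:core}.
\end{definition}

\begin{corollary}\label{cor:hom}
Every minimal left ideal $I$ of $\FM^{\inv}_{\bar m}(\FC,M)$ is affinely homeomorphic to $\Hom(\cJ(T),\FM(M))$.
\end{corollary}

\begin{proof}
Fix $\mu\in I$. Under Theorem \ref{thm:assoc}, $I$ corresponds to $\End(M)\circ\Phi_{\mu}$. The restriction map from this set to $\Hom(J_{\mu},\FM(M))$ has the inverse $\Psi\mapsto\Psi\circ\Phi_{\mu}$. Both maps are affine and continuous.
\end{proof}

\subsection{Amenable theories}
Recall from \cite{HKP} that $T$ is \emph{amenable} if every complete type over $\emptyset$, in a possibly infinite tuple of variables, extends to a global $\Aut(\FC)$-invariant measure. It suffices to consider types of enumerations of small models. Since condition (2) below does not mention $M$, the next proposition characterizes amenability of NIP theories.

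\begin{proposition}\label{prop:amen}
The following are equivalent.
\begin{enumerate}
\item There is an $\Aut(\FC)$-invariant measure in $\FM_{\bar m}(\FC)$.
\item $\cJ(T)\cong\FM(\emptyset)$.
\end{enumerate}
When they hold, the $\Aut(\FC)$-invariant measures in $\FM_{\bar m}(\FC)$ form the unique minimal left ideal of $\FM^{\inv}_{\bar m}(\FC,M)$.
\end{proposition}

\begin{proof}
Let $I$ be any minimal left ideal of $\FM^{\inv}_{\bar m}(\FC,M)$.

(1)$\Rightarrow$(2). Let $\nu\in\FM_{\bar m}(\FC)$ be $\Aut(\FC)$-invariant. We first check that $\Phi_{\nu}(\lambda)$ depends only on $\lambda|_{\emptyset}$. Let $r:S_k(M)\to S_k(\emptyset)$ be the restriction map, and suppose that $\lambda|_{\emptyset}=\lambda'|_{\emptyset}$. For any $\varphi$ and $t$, the Borel set $B:=\{F^{\varphi}_{\nu}>t\}$ is a union of fibers of $r$. So for every compact $K\subseteq B$,
\[
\lambda(K)\leq\lambda(r^{-1}(r(K)))=\lambda'(r^{-1}(r(K)))\leq\lambda'(B).
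\]
By regularity and symmetry, $\lambda(B)=\lambda'(B)$. Integrating over $t$ gives $\Phi_{\nu}(\lambda)=\Phi_{\nu}(\lambda')$.

By (M2) it follows that $\Phi_{\nu}\circ\Psi=\Phi_{\nu}$ for all $\Psi\in\End(M)$. Hence $\nu=\nu*\mu\in I$ for any $\mu\in I$, and $J_{\nu}$ is the affine core. Restriction to $\emptyset$ is injective on $J_{\nu}$, because $\lambda=\Phi_{\nu}(\lambda)$ for $\lambda\in J_{\nu}$. It maps $J_{\nu}$ onto $\FM(\emptyset)$, by (M2) and the existence of extensions. A bijective morphism is an isomorphism, so (2) holds.

(2)$\Rightarrow$(1). Let $\mu\in I$. By (M2), an isomorphism $J_{\mu}\to\FM(\emptyset)$ can only be the restriction map, so this map is injective. For each $b$, the measure $\mu_b=\Phi_{\mu}(\delta_{\tp(b/M)})$ belongs to $J_{\mu}$ and restricts to $\delta_{\tp(b/\emptyset)}$. Thus $\mu_b$ depends only on $\tp(b/\emptyset)$, and $\mu$ is $\Aut(\FC)$-invariant by \eqref{eq:etab}.

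The two parts of the proof also show that $I$ contains every $\Aut(\FC)$-invariant measure and consists only of such measures, which is the last assertion.
\end{proof}

The definition of $\End(M)$ makes sense in any theory. Example \ref{ex:rg} shows that Theorem \ref{thm:rep} can fail without NIP, but we do not know whether it always does.

\begin{question}
Suppose that for every small model $M$, each element of $\End(M)$ is determined by its values on types. Is $T$ necessarily NIP?
\end{question}

\end{document}
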